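\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The optimal bound on the number of minimizers\\ for a constrained Kirchhoff problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad We consider the $L^2$-constrained minimizers of the planar Kirchhoff energy with a trapping potential that is asymptotically homogeneous at its zeros, when the Kirchhoff coefficient $b$ is small. Guo and Zhou proved uniqueness for $C^2$ potentials, assuming among other things that an associated function $H$ has a single critical point and that this point is non-degenerate. We drop all hypotheses on $H$, as well as smoothness and upper growth bounds on the potential. If the flattest wells have degree at least one, we prove that there are at most $N$ nonnegative minimizers, where $N$ is an explicit integer determined by $H$ and is always finite. For every choice of the homogeneous parts, some potential attains this bound along a sequence $b\to0^+$. A necessary and sufficient condition for uniqueness follows. We also give a homogeneous polynomial potential for which $H$ has a single critical point, yet there are exactly two nonnegative minimizers for all small $b$. The results apply to the Gross--Pitaevskii problem near the critical coupling as well.

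\section{Introduction}

This paper deals with the number of solutions of the minimization problem
\begin{equation}\label{prob}
e_a(b):=\inf\big\{E_a^b(u):\ u\in\mathcal H,\ \|u\|_2=1\big\},
\end{equation}
where $\mathcal H=\{u\in H^1(\R^2):\int Vu^2<\infty\}$, $V\ge0$ is a trapping potential, $a>0$, $b\geq0$, and
\[
E_a^b(u)=\frac12\int\big(|\nabla u|^2+Vu^2\big)+\frac b4\Big(\int|\nabla u|^2\Big)^2-\frac a4\int u^4 .
\]
Integrals are over $\R^2$ unless otherwise indicated. We write $\mathcal M(a,b)$ for the set of nonnegative minimizers. Its elements solve a stationary Kirchhoff equation if $b>0$, and the Gross--Pitaevskii equation if $b=0$.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and put $a^*=\|Q\|_2^2$ and $q=Q/\sqrt{a^*}$. For $b=0$, minimizers exist exactly when $a<a^*$, and they concentrate as $a\nearrow a^*$ \cite{GS}. For $b>0$ they exist for every $a$ \cite{GZZ}. Guo and Zhou \cite{GZ} showed that, for $a\ge a^*$, they concentrate as $b\to0^+$.

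We assume throughout that $V$ is a locally bounded Borel function, that $V(x)\to\infty$ as $|x|\to\infty$, and that there are distinct points $z_1,\dots,z_m$ such that
\begin{equation}\label{V}
\begin{gathered}
V\text{ is bounded away from $0$ outside each neighborhood of }\{z_1,\dots,z_m\},\\
\lim_{x\to0}V(z_i+x)/V_i(x)=1,\qquad i=1,\dots,m.
\end{gathered}
\end{equation}
Here $V_i$ is a Borel function, homogeneous of degree $p_i>0$, which lies between two positive constants on the unit circle. Set $p=\max_ip_i$ and
\begin{equation}\label{H}
\begin{gathered}
H_i(y)=\int V_i(x+y)q^2(x)\,dx,\qquad \lambda=\min\{H_i(y):\ p_i=p,\ y\in\R^2\}>0,\\
Y=\{(i,y):\ p_i=p,\ H_i(y)=\lambda\}.
\end{gathered}
\end{equation}

According to \cite[Theorem 1.4]{GZ}, $\mathcal M(a,b)$ is a singleton for fixed $a\ge a^*$ and small $b>0$ under the following conditions. The functions $V$ and $V_i$ are of class $C^2$, which forces $p\ge2$. Only one index $i$ occurs in $Y$. For some $s>p-1$,
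\begin{equation}\label{old}
V(x)\le Ce^{C|x|}\ \text{ in }\R^2,\qquad |\nabla V(z_i+x)-\nabla V_i(x)|\le C|x|^{s}\ \text{ near }x=0.
\end{equation}
Finally,
\begin{equation}\label{nd}
H_i\text{ has exactly one critical point, and this point is non-degenerate.}
\end{equation}
Condition \eqref{nd} comes from Guo, Lin and Wei \cite{GLW}, who treated $b=0$ and $V=V_1$. Related results for mass critical Kirchhoff problems and for bounded domains are in \cite{HT,YYT1,YYT2}. For semiclassical Schr\"odinger equations, Grossi \cite{G} counted single-peak solutions through the critical points of a function like $H_i$, the exact count again requiring non-degeneracy; see also \cite{GN}. These works give no upper bound for \eqref{prob} in the degenerate case. Even finiteness is not evident there: a ring-shaped trap produces a circle of minimizers \cite{GZeZ}, and one has to exclude a similar ring of minimum points of $H_i$.

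Our aim is to find the optimal statement without any hypothesis on $H_i$. The first result says that the minimum points of $H_i$ are always isolated and can degenerate in one direction only.

\begin{theorem}\label{th1}
If $p\ge1$, then $Y$ is finite. For each $(i,y_0)\in Y$ there are an integer $\kappa=\kappa(i,y_0)\ge1$ and real analytic coordinates $(s,\tau)$ centered at $y_0$ in which
\begin{equation}\label{nf}
H_i=\lambda+s^2+\tau^{2\kappa}.
\end{equation}
\end{theorem}

Thus $2\kappa$ is the largest order of vanishing of $H_i-\lambda$ along a regular curve through $y_0$, and $\kappa=1$ means that $y_0$ is non-degenerate. Define
\[
N=\sum_{(i,y_0)\in Y}\kappa(i,y_0)<\infty .
\]
We call a sequence $(a_k,b_k)$ \emph{admissible} if $a_k\to a_\infty\in[a^*,\infty)$, $0\le b_k\to0$, and $b_k>0$ whenever $a_k\ge a^*$. This covers the limit $b\to0^+$ with $a\ge a^*$ fixed, the limit $a\nearrow a^*$ with $b=0$, and the joint limits between them.

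\begin{theorem}\label{th2}
Let $V$ satisfy \eqref{V} with $p\ge1$. Along every admissible sequence,
\[
\#\mathcal M(a_k,b_k)\le N\quad\text{for all large }k.
\]
In particular, for each $A>a^*$ there is $\delta>0$ such that $\#\mathcal M(a,b)\le N$ whenever $a^*-\delta\le a\le A$ and $0<b\le\delta$.
\end{theorem}

The bound is optimal for every choice of the homogeneous parts.

\begin{theorem}\label{th3}
Let the points $z_i$, the functions $V_i$ with $p\ge1$, and an admissible sequence be given. There is a potential $V$ satisfying \eqref{V} such that $\#\mathcal M(a_k,b_k)=N$ along a subsequence. If all the $V_i$ are of class $C^2$, then $V$ can be taken of class $C^2$ and satisfying \eqref{old}.
\end{theorem}

Theorems \ref{th2} and \ref{th3} give the following criterion. Fix $a\ge a^*$ and the data $z_i,V_i$, with $p\ge1$. \emph{Uniqueness for all small $b>0$ holds for every potential with these data if and only if $Y$ consists of one pair $(i,y_0)$ and $\det D^2H_i(y_0)\ne0$.} The sufficiency contains the uniqueness theorems of \cite{GZ,GLW}. It needs neither smoothness, nor \eqref{old}, nor any information on the other critical points of $H_i$.

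The potentials in Theorem \ref{th3} are modified at infinitely many scales. One might therefore still hope to delete the word ``non-degenerate'' from \eqref{nd} when $V$ is analytic, or exactly homogeneous as in \cite{GLW}. This is false too.

\begin{theorem}\label{th4}
Let
\begin{equation}\label{poly}
V(x)=500x_1^6+15x_1^4x_2^2-15x_1^2x_2^4+x_2^6 .
\end{equation}
Then $V>0$ away from the origin, and $H_1$ has exactly one critical point. Nevertheless, along every admissible sequence, $\#\mathcal M(a_k,b_k)=2$ for all large $k$.
\end{theorem}

\begin{remark}
The assumption $p\ge1$ is used only to prove Theorem \ref{th1}. For $0<p<1$, Theorems \ref{th2} and \ref{th3} hold with the same proofs provided that $Y$ is finite and $D^2H_i(y_0)$ is not the zero matrix for any $(i,y_0)\in Y$. In particular, the sufficient condition for uniqueness is valid for all $p>0$. We do not know whether Theorem \ref{th1} extends to $0<p<1$.
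\end{remark}

The main new ingredient is that $H_i$ is a strict subsolution of an elliptic operator depending only on $p$; see Lemma \ref{sub}. In place of the local Pohozaev identities of \cite{GLW,GZ}, we use a Lyapunov--Schmidt reduction in the tradition of \cite{FW}. We take $\int|\nabla u|^2$ as one of the reduced variables, so that the Kirchhoff term is computed exactly. Theorem \ref{th3} adapts the classical unfolding of the singularity $\tau^{2\kappa}$ \cite{AGV}.

The paper proceeds as follows. Section 2 describes the concentration of minimizers along admissible sequences. Theorem \ref{th1} is proved in Section 3 and Theorem \ref{th2} in Section 4. Section 5 contains the proofs of Theorems \ref{th3} and \ref{th4}.

\section{Concentration behavior along admissible sequences.}

Put $K(u)=\int|\nabla u|^2$ and $D(u)=K(u)-\frac{a^*}2\int u^4$. We use the following known facts.
\begin{itemize}
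\item[(Q1)] $Q'(r)<0$ for $r>0$, both $Q$ and $Q'$ are $O(e^{-r})$, and $\int Q^2=\int|\nabla Q|^2=\frac12\int Q^4$ \cite{GNN,W1}.
\item[(Q2)] $D(u)\ge0$ if $\|u\|_2=1$. If $v_k\ge0$, $\|v_k\|_2=K(v_k)=1$ and $D(v_k)\to0$, then a subsequence converges to $q$ in $H^1$ after translations \cite{Kw,Li,W1}.
\item[(Q3)] The kernel of $L=-\Delta+1-3Q^2$ is spanned by $\partial_1q$ and $\partial_2q$ \cite{Kw,NT}.
\end{itemize}
The coercivity in the next lemma is a variant of that in \cite{W2}.

\begin{lemma}\label{basic}
{\rm(i)} Every derivative of $Q$ of order $n$ is bounded by $C^{n+1}n!\,e^{-|x|/2}$. Consequently each $H_i$ is real analytic.

{\rm(ii)} There is $c>0$ such that $\langle L\phi,\phi\rangle\ge c\|\phi\|_{H^1}^2$ on
\[
\mathcal T=\{\phi\in H^1:\ \phi\perp q,\ \Delta q,\ \partial_1q,\ \partial_2q\ \text{ in }L^2\}.
\]
\end{lemma}

\begin{proof}
(i) We have $Q=\mathcal G*Q^3$, where the Green function $\mathcal G$ of $-\Delta+1$ satisfies $e^{|x|/2}\nabla\mathcal G\in L^1$. Let $n!A_n$ be the largest of the norms $\|e^{|x|/2}\partial^\beta Q\|_\infty$ with $|\beta|=n$. Placing one derivative on $\mathcal G$ and using Leibniz' rule, we get
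\[
(n+1)A_{n+1}\le C\sum_{n_1+n_2+n_3=n}A_{n_1}A_{n_2}A_{n_3}.
\]
So the $A_n$ are dominated by the Taylor coefficients of the solution of $A'=CA^3$, $A(0)=A_0$. This gives the estimate. Analyticity follows by differentiating $H_i(y)=\int V_i(x)q^2(x-y)\,dx$.

(ii) Since $q$ minimizes $D$ on the unit sphere of $L^2$, we have $L\ge0$ on $q^\perp$. As $L$ is a compact perturbation of $-\Delta+1$, it suffices to show that $\phi\in\mathcal T$ and $\langle L\phi,\phi\rangle=0$ imply $\phi=0$. Such a $\phi$ satisfies $L\phi\in\R q$. By (Q3) and $L(q+x\cdot\nabla q)=-2q$, we have $\phi=c_0(q+x\cdot\nabla q)+c_1\partial_1q+c_2\partial_2q$. Now $c_0=\int\nabla\phi\cdot\nabla q=0$, and then $c_1=c_2=0$.
\end{proof}

Fix an admissible sequence; the index $k$ will often be omitted. Let $\alpha=a/a^*$, and let $\ep>0$ be the unique root of
\begin{equation}\label{eps}
b\ep^{-2}+1-\alpha=\tfrac12p\lambda\,\ep^{p+2}.
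\end{equation}
Admissibility gives $\ep\to0$. With $f(K)=(1-\alpha)K+\frac b2K^2$ we have $2E_a^b(u)=\alpha D(u)+f(K(u))+\int Vu^2$. For a given well $z_i$, put
\[
v(x)=\ep u(z_i+\ep x),\qquad W(x)=\ep^{-p}V(z_i+\ep x),\qquad t=\ep^{p+2}/\alpha,\qquad B=b\ep^{-p-4}.
\]
Then \eqref{eps} yields the exact identity
\begin{equation}\label{en}
\mathcal E(u):=\frac{2E_a^b(u)-f(\ep^{-2})}{\ep^p}=\frac{D(v)}t+\int Wv^2+g(K(v)),
\end{equation}
where
\[
g(\theta)=\frac{p\lambda}2(\theta-1)+\frac B2(\theta-1)^2 .
\]
The number $B\ge0$ need not remain bounded. Fix a smooth cut-off $\chi$, equal to $1$ near $0$, with support so small that
\begin{equation}\label{C0}
V(z_i+x)\le C_0|x|^p\quad\text{for }0\ne x\in\operatorname{supp}\chi\text{ and }p_i=p.
\end{equation}
We write $\chi_\ep(x)=\chi(\ep x)$.

The next lemma is a version of the concentration theorems of \cite{GS,GZ}. As in \cite{P}, the proof uses only energy estimates and (Q2), so no regularity of $V$ is needed.

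\begin{lemma}\label{conc}
Let $u_k\in\mathcal M(a_k,b_k)$. There is $(i,y_0)\in Y$ such that, along a subsequence, $v_k=\ep_ku_k(z_i+\ep_k\,\cdot)$ converges to $q(\cdot-y_0)$ in $H^1$ and $\int Wv_k^2$ is bounded.
\end{lemma}

\begin{proof}
Take $(i,y)\in Y$ and insert the normalization of $\chi_\ep q(\cdot-y)$ in \eqref{en}. The cut-off errors are $O(e^{-c/\ep})$, while $t^{-1}+B\le C\ep^{-p-4}$. By dominated convergence, $\mathcal E(u_k)\le\lambda+o(1)$. Since $g(\theta)\ge-p\lambda/2$ for $\theta\ge0$, it follows that
\[
D(u_k)+\int Vu_k^2=O(\ep_k^p).
\]
By \eqref{V}, the mass of $u_k$ outside any neighborhood of the wells tends to zero. Hence $\|u_k\|_4\to\infty$, and $\varrho_k:=K(u_k)^{-1/2}\to0$. By (Q2), along a subsequence, $\varrho_ku_k(\xi_k+\varrho_k\,\cdot)\to q$ in $H^1$ for suitable points $\xi_k$. We may assume that $\xi_k\to z_i$ for some $i$, and that $y_k=(\xi_k-z_i)/\varrho_k$ either converges to a point $y_0$ or tends to infinity.

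Put $\ell_k=\varrho_k^{-p}\int Vu_k^2$. By \eqref{V} and Fatou's lemma, $\ell_k\to\infty$ if $p_i<p$ or $|y_k|\to\infty$. Otherwise $\liminf\ell_k\ge H_i(y_0)\ge\lambda$. With $\theta_k=\ep_k^2/\varrho_k^2$, \eqref{en} gives
\[
\tfrac12p\lambda(\theta_k-1)+\theta_k^{-p/2}\ell_k\le\lambda+o(1).
\]
The function $\frac p2(\theta-1)+\theta^{-p/2}$ is strictly convex, with minimum value $1$ at $\theta=1$. Thus $\theta_k\to1$ and $\ell_k\to\lambda$. Consequently $(i,y_0)\in Y$, and the lemma follows.
\end{proof}

\section{Minimum points of $H_i$: Proof of Theorem \ref{th1}.}

We first need a pointwise bound for $Q$.

\begin{lemma}\label{Qb}
Let $\mu=Q(0)^2-1$. Then $1<\mu\le5$ and
\[
Q(r)^2\le\frac{1+\mu}{(1+\mu r^2/4)^2}.
\]
\end{lemma}

\begin{proof}
Put $h=-Q'/(rQ)$. It is positive for $r>0$, and $h(0)=\mu/2$. Using $(rQ')'=r(Q-Q^3)$, we find
\[
\psi:=r^3Q^2h'=r^2(Q'^2-Q^2+Q^4)+2rQQ',\qquad
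\widetilde\psi:=r^3Q^3(h/Q)'=\psi+r^2Q'^2 .
\]
Both functions vanish at $0$ and at $\infty$, and
\[
\psi'=2r^3Q^2h\,(h-Q^2),\qquad \widetilde\psi'=2r^3Q^2h\,(h-1).
\]
On a component of $\{\psi>0\}$, the function $h-Q^2$ would be increasing. Then $\psi'$ could change sign only from negative to positive, which is impossible because $\psi$ vanishes at both ends of the component. Hence $h'\le0$. Therefore $\widetilde\psi'$ can change sign only from positive to negative, and $\widetilde\psi\ge0$. So $h/Q$ is nondecreasing. Integrating $(1/Q)'=rh/Q\ge\mu r/(2Q(0))$ gives the bound on $Q$.

By (Q1), $\int_0^\infty(Q^2-2)Q^2r\,dr=0$, so $Q(0)^2>2$. Let $c>0$ be the value of $Q/h$ at the radius where $Q^2=2$. Both $Q^2$ and $Q/h$ are nonincreasing, so $(Q^2-2)(Q/h-c)\ge0$. Since $rQ^2=-Q'Q/h$,
\[
0=\int_0^\infty(Q^2-2)\frac Qh(-Q')\,dr\ge c\int_0^\infty(Q^2-2)(-Q')\,dr=c\Big(\frac{Q(0)^3}3-2Q(0)\Big).
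\]
Thus $Q(0)^2\le6$.
\end{proof}

\begin{lemma}\label{sub}
Suppose that $p_i=p\ge1$. Put $d=p+2$ and $\beta=5d^2/(6\mu)$. Then
\begin{equation}\label{ell}
\beta\Delta H_i+(y\cdot\nabla)^2H_i+\frac{2d}3\,y\cdot\nabla H_i>0\quad\text{in }\R^2 .
\end{equation}
In particular, $D^2H_i$ has a positive eigenvalue at every critical point of $H_i$.
\end{lemma}

\begin{proof}
Let $\rho=Q^2$. By homogeneity, $a^*H_i(e^sy)=e^{ds}\int V_i(x+y)\rho(e^sx)\,dx$. So applying $y\cdot\nabla$ to $H_i$ amounts to applying $r\partial_r+d$ to $\rho$. Since $(r\partial_r)^2\rho=r^2\Delta\rho$, the left side of \eqref{ell} equals $(a^*)^{-1}\int V_i(x+y)T(|x|)\,dx$, where
\[
T=(\beta+r^2)\Delta\rho+\frac{8d}3r\rho'+\frac{5d^2}3\rho .
\]
It suffices to show that $T>0$ for $r>0$.

We have $\Delta\rho=2Q'^2+2Q^2-2Q^4$ and
\[
2(\beta+r^2)Q'^2+\frac{16d}3rQQ'\ge-\frac{32d^2r^2}{9(\beta+r^2)}Q^2 .
\]
With $\sigma=\beta/(\beta+r^2)\in(0,1)$ and $d^2=6\mu\beta/5$, this gives
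\[
\frac{T}{2(\beta+r^2)Q^2}\ge1-Q^2+\mu\sigma-\frac{32}{15}\mu\sigma(1-\sigma).
\]
As $d\ge3$, we have $\frac14\mu r^2=\frac{5d^2}{24}(\sigma^{-1}-1)\ge\frac{15}8(\sigma^{-1}-1)$. Lemma \ref{Qb} therefore bounds the right side from below by
\[
P_\mu(\sigma)=1-\frac{17}{15}\mu\sigma+\frac{32}{15}\mu\sigma^2-\frac{64(1+\mu)\sigma^2}{(15-7\sigma)^2}.
\]
This is affine in $\mu\in[0,5]$. We have $P_0>0$ because $8\sigma<15-7\sigma$. Moreover,
\begin{align*}
3(15-7\sigma)^2P_5(\sigma)&=(1-\sigma)\big(675-3780\sigma+5985\sigma^2-1568\sigma^3\big)\\
&=(1-\sigma)\Big[(8\sigma-3)^2\Big(75-\frac{49}2\sigma\Big)+\frac{81}2\sigma+9\sigma^2\Big]>0 .
\end{align*}
Hence $T>0$. At a critical point, \eqref{ell} reads $\beta\Delta H_i+D^2H_i[y,y]>0$, which gives the last assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Fix $i$ with $p_i=p$. The set $M=\{H_i=\lambda\}$ is compact, because $H_i\to\infty$ at infinity. At $y_0\in M$ the Hessian has a positive eigenvalue. By the Morse lemma with a parameter \cite{AGV}, there are analytic coordinates centered at $y_0$ in which $H_i=\lambda+s^2+\varphi(\tau)$, with $\varphi\ge0$ analytic and $\varphi(0)=0$. If $\varphi\not\equiv0$, a change of the variable $\tau$ gives \eqref{nf}, and $y_0$ is isolated in $M$. If $\varphi\equiv0$, then $M$ is a regular curve near $y_0$.

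Consequently the non-isolated points of $M$ form a compact one-dimensional manifold without boundary. If it were nonempty, it would contain a Jordan curve. Since $H_i\ge\lambda$, with equality on this curve, the maximum of $H_i$ over the enclosed closed region would be attained at an interior point. There $\nabla H_i=0$ and $D^2H_i\le0$, contrary to Lemma \ref{sub}. So $M$ is finite, and \eqref{nf} holds at each of its points.
\end{proof}

\begin{remark}
Even for one well and a fixed $p$, the number $N$ can be arbitrarily large. Take $V_1=|x|^p(\eta+\omega(x/|x|))$, where $0\le\omega\not\equiv0$ is smooth, vanishes on an arc, and is invariant under rotation by $2\pi/n$. For $\eta=0$, $H_1$ tends to $0$ along the ray through the midpoint of the arc, whereas $H_1(0)>0$. So for small $\eta>0$ the origin is not a minimum point, and $N\ge n$ by symmetry.

On the other hand, $N=1$ is typical for one well. Adding $|x|^{p-1}\xi\cdot x$ to $V_1$, with $\xi\in\R^2$ small, adds $\xi\cdot\Phi(y)$ to $H_1$, where $\Phi=(p+1)^{-1}\nabla(|\cdot|^{p+1}*q^2)$. The Jacobian of $\Phi$ is positive definite, so $\Phi$ is a diffeomorphism onto its image. By Sard's theorem, $H_1+\xi\cdot\Phi$ is a Morse function for almost every $\xi$. Its minimum point is unique whenever the concave function $\xi\mapsto\min(H_1+\xi\cdot\Phi)$ is differentiable at $\xi$. Hence $N=1$ for almost every small $\xi$.
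\end{remark}

\section{Number of minimizers: Proof of Theorem \ref{th2}.}

Fix $(i,y_0)\in Y$. For $\zeta=(\theta,y)$ near $\zeta_0=(1,y_0)$, let $q_\zeta(x)=\sqrt\theta\,q(\sqrt\theta\,x-y)$ and $q_0=q_{\zeta_0}$. Then $\|q_\zeta\|_2=1$, $K(q_\zeta)=\theta$, $D(q_\zeta)=0$, and
\begin{equation}\label{qz}
-\Delta q_\zeta+\theta q_\zeta=a^*q_\zeta^3,\qquad F(\zeta):=\int V_iq_\zeta^2=\theta^{-p/2}H_i(y).
\end{equation}
Let $X$ be the rescaled energy space, with norm $\|v\|_X^2=\|v\|_{H^1}^2+t\int Wv^2$. Define
\[
J(v)=\|v\|_X^2-\frac{a^*}2\int v^4-1,\qquad
G(v)=\Big(\int v^2,\ K(v),\ \int v\,\partial_1q_0,\ \int v\,\partial_2q_0\Big).
\]
For functions of unit mass, \eqref{en} becomes $\mathcal E=J(v)/t+g(K(v))$. The last three components of $G(q_\zeta)$ define a local diffeomorphism at $\zeta_0$, since their Jacobian is triangular with diagonal $1,-\frac12,-\frac12$. We keep $\zeta$ in a neighborhood on which this map is injective.

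\begin{lemma}\label{red}
There are $r_0>0$ and a ball $U$ around $\zeta_0$ with the following property. For small $\ep$ and $\zeta\in U$, the functional $J$ has exactly one minimum point $v_\zeta=\chi_\ep q_\zeta+\phi_\zeta$ on
\[
\{v\in X:\ \|v-\chi_\ep q_0\|_X\le r_0,\ G(v)=G(q_\zeta)\}.
\]
For every $n$ we have $\|\phi_\zeta\|_{C^n(U;X)}=O(t)$ and
\begin{equation}\label{Psi}
\Psi(\zeta):=\frac{J(v_\zeta)}t=\int W\chi_\ep^2q_\zeta^2+\int W\chi_\ep q_\zeta\phi_\zeta+O(t^2)\quad\text{in }C^n(U).
\end{equation}
The second integral is $O(t)$ in $C^n(U)$. All constants, including the threshold for $\ep$, depend on $W$ only through \eqref{C0}.
\end{lemma}

\begin{proof}
Consider on $X\times\R^4$ the Lagrangian
\[
\mathcal L_\zeta(v,\nu)=J(v)+(\theta-1)(\|v\|_2^2-1)-\nu\cdot\big(G(v)-G(q_\zeta)\big).
\]
It is a polynomial in $(v,\nu)$, and its derivatives are bounded on bounded sets, uniformly in $\ep$. By \eqref{C0} and Lemma \ref{basic}(i), $\chi_\ep q_\zeta$ is bounded in $C^n(U;X)$ and $W\chi_\ep q_\zeta$ is bounded in $C^n(U;L^2)$. By \eqref{qz}, at the point $(\chi_\ep q_\zeta,0)$ we have
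\begin{equation}\label{res}
\mathcal L_\zeta=t\int W\chi_\ep^2q_\zeta^2,\qquad \partial_v\mathcal L_\zeta=2tW\chi_\ep q_\zeta,\qquad\partial_\nu\mathcal L_\zeta=0,
\end{equation}
up to errors $O(e^{-c/\ep})$ in $C^n(U)$. In particular, the differential of $\mathcal L_\zeta$ at this point is $O(t)$, together with its $\zeta$-derivatives.

Suppose that $(\zeta,v,\nu)$ lies within a small fixed distance of $(\zeta_0,\chi_\ep q_0,0)$. Then $\frac12\partial_v^2\mathcal L_\zeta[\phi,\phi]$ differs from
\[
\int\big(|\nabla\phi|^2+\phi^2-3a^*q_0^2\phi^2\big)+t\int W\phi^2
\]
by at most a small multiple of $\|\phi\|_{H^1}^2$. Lemma \ref{basic}(ii) therefore gives
\begin{equation}\label{coer}
\partial_v^2\mathcal L_\zeta(v,\nu)[\phi,\phi]\ge c\|\phi\|_X^2-C|G'(v)\phi|^2 .
\end{equation}
The functions $q_0,\Delta q_0,\partial_1q_0,\partial_2q_0$ are linearly independent. So $G'(v)$ has a uniformly bounded right inverse, with values in a fixed four-dimensional subspace of $C_c^\infty$. Applying the Lax--Milgram lemma on $\ker G'(v)$, we see that the Hessian of $\mathcal L_\zeta$ in $(v,\nu)$ has a uniformly bounded inverse.

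The contraction principle now gives a locally unique critical point $(v_\zeta,\nu_\zeta)$ at distance $O(t)$ from $(\chi_\ep q_\zeta,0)$. Indeed, the equation for $w=(\phi_\zeta,\nu_\zeta)$ has the form $w=w_0(\zeta)+\mathcal N(\zeta,w)$. Here $w_0=O(t)$ in $C^n(U)$, and $\mathcal N$ is a polynomial in $w$ without constant or linear terms, whose coefficients are bounded in $C^n(U)$. Differentiating this equation repeatedly gives $w=O(t)$ in $C^n(U)$.

Let $v$ belong to the set in the statement, and put $\phi=v-v_\zeta$. Since $G(v)=G(v_\zeta)$, we have $|G'(v_\zeta)\phi|\le C\|\phi\|_X^2$. By \eqref{coer},
\[
J(v)-J(v_\zeta)=\mathcal L_\zeta(v,\nu_\zeta)-\mathcal L_\zeta(v_\zeta,\nu_\zeta)\ge\frac c2\|\phi\|_X^2-C\|\phi\|_X^3 .
\]
Choosing first $r_0$ and then $U$ small proves that $v_\zeta$ is the only minimum point.

Finally, by Taylor's formula, the critical value is the value at $(\chi_\ep q_\zeta,0)$, plus half the differential there applied to $w$, plus terms at least cubic in $w$. Together with \eqref{res}, this gives \eqref{Psi}.
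\end{proof}

Next we eliminate two of the three remaining variables. In the coordinates of \eqref{nf} we write $\zeta=(\theta,s,\tau)$, so that $F=\theta^{-p/2}(\lambda+s^2+\tau^{2\kappa})$.

\begin{lemma}\label{one}
There is a cube $\mathcal C=\{|\theta-1|,|s|,|\tau|\le\delta_0\}\subset U$ for which the following holds, uniformly in $B\ge0$. Let $R$ be smooth, with $\eta=\|R\|_{C^{2\kappa+2}(\mathcal C)}$ small. For each $|\tau|\le\delta_0$, the function $F+g+R$ has exactly one minimum point in $(\theta,s)$. Its minimum value $\gamma(\tau)$ satisfies
\begin{equation}\label{gam}
\gamma(\tau)=\gamma_0(\tau)+R(\theta_0(\tau),0,\tau)+O(\eta^2)\ \text{ in }C^{2\kappa},\qquad \gamma^{(2\kappa)}>0 .
\end{equation}
Here $\theta_0$ and $\gamma_0$ do not depend on $R$, are bounded in every $C^n$, and satisfy
\[
\theta_0(\tau)=1+O(\tau^{2\kappa}),\qquad\gamma_0(\tau)=\lambda+O(\tau^{2\kappa}).
\]
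\end{lemma}

\begin{proof}
Let $S_\sigma=F+g+\sigma R$ for $0\le\sigma\le1$. The Hessian of $F$ in $(\theta,s)$ is positive definite at $(1,0,0)$, and $g$ is convex. So $S_\sigma$ is strictly convex in $(\theta,s)$ if $\delta_0$ and $\eta$ are small. Write the critical point equations as
\[
(1+B)^{-1}\partial_\theta S_\sigma=0,\qquad\partial_sS_\sigma=0 .
\]
For $\sigma=0$, the left sides and their derivatives are bounded uniformly in $B$. They vanish at $(1,0,0)$, where their Jacobian in $(\theta,s)$ is
\[
\operatorname{diag}\Big(\frac{B+p(p+2)\lambda/4}{1+B},\ 2\Big).
\]
This matrix has a uniformly bounded inverse, so the implicit function theorem applies uniformly in $B$. For $\sigma=0$ it gives the solution $s=0$, $\theta=\theta_0(\tau)$, where $\theta_0$ is a smooth function of $\tau^{2\kappa}$ with $\theta_0(0)=1$. In general it gives a solution $w_\sigma(\tau)=(\theta_0(\tau),0)+O(\eta)$ in $C^{2\kappa}$. For small $\delta_0$ and $\eta$ this point lies inside the square, so it is the unique minimum point.

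Put $\gamma_0(\tau)=S_0(w_0(\tau),\tau)$. Integrating $\frac d{d\sigma}S_\sigma(w_\sigma(\tau),\tau)=R(w_\sigma(\tau),\tau)$ gives the expansion in \eqref{gam}. Moreover $\gamma_0(0)=\lambda$ and $\gamma_0'=2\kappa\tau^{2\kappa-1}\theta_0^{-p/2}$. Hence $\gamma^{(2\kappa)}=(2\kappa)!+O(\delta_0+\eta)>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Suppose that there are $N+1$ distinct minimizers along a subsequence. By Lemma \ref{conc}, after a further extraction there is $(i,y_0)\in Y$ such that $\kappa+1$ of the rescaled minimizers converge to $q_0$ in $H^1$, where $\kappa=\kappa(i,y_0)$. Put $R=\Psi-F$. By \eqref{Psi}, \eqref{V} and dominated convergence, $R\to0$ in every $C^n(U)$; all derivatives fall on $q_\zeta$, none on $V$. Hence Lemma \ref{one} applies.

Let $v$ be one of these rescaled minimizers. Since $t\int Wv^2\to0$, we have $\|v-\chi_\ep q_0\|_X\to0$. Also $G(v)=G(q_\zeta)$ for a unique $\zeta=(\theta,s,\tau)$, which tends to $\zeta_0$. The term $g(K(v))$ is constant on level sets of $G$, so Lemma \ref{red} gives $v=v_\zeta$. Every $v_{\zeta'}$ with $\zeta'\in\mathcal C$ is a competitor, and its energy $\mathcal E$ is $(F+g+R)(\zeta')$. Therefore $\zeta$ minimizes $F+g+R$ over $\mathcal C$. By Lemma \ref{one},
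\begin{equation}\label{key}
\tau\text{ is an interior minimum point of }\gamma,\quad \gamma(\tau)=\min\mathcal E,\quad\text{and $\tau$ determines }v .
\end{equation}
Thus $\gamma-\min\gamma$ has $\kappa+1$ distinct zeros, each of multiplicity at least two. By Rolle's theorem this contradicts $\gamma^{(2\kappa)}>0$.

If the last assertion of the theorem failed, we could extract an admissible sequence violating the first.
\end{proof}

\section{Multiplicity of minimizers: Proofs of Theorems \ref{th3} and \ref{th4}.}

Enumerate the elements of $Y$ as $(i_j,y_j)$, with orders $\kappa_j$. Let $y_j(\tau)$ be the curve $s=0$ in the coordinates \eqref{nf} at $y_j$. The set $I=\{(j,l):0\le l\le2\kappa_j-1\}$ has $2N$ elements.

\begin{lemma}\label{dual}
There are functions $\omega_{jl}\in C_c^\infty(\{1<|x|<2\})$, $(j,l)\in I$, such that
\[
\frac1{l'!}\frac{d^{l'}}{d\tau^{l'}}\Big|_{\tau=0}\int\omega_{jl}(x)\,q^2(x-y_{j'}(\tau))\,dx=\delta_{jj'}\delta_{ll'}
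\]
for all $(j',l')\in I$ with $i_{j'}=i_j$.
\end{lemma}

\begin{proof}
Fix a well $i$, and consider the functions $\partial_\tau^l|_{\tau=0}\,q^2(x-y_j(\tau))$ with $i_j=i$. Their Fourier transforms are $\widehat{q^2}(\xi)e^{-\mathrm i\xi\cdot y_j}\pi_{jl}(\xi)$. Here $\pi_{jl}$ is a polynomial of degree exactly $l$, because $y_j'(0)\ne0$. The points $y_j$ are distinct and $\widehat{q^2}(0)\ne0$, so these functions are linearly independent. Being real analytic, they remain independent on the annulus. Hence they admit a dual family of test functions there.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
\emph{Step 1: a compact family of potentials.} Using a smooth partition of unity, choose $V^0$ satisfying \eqref{V} that equals $V_i(\cdot-z_i)$ near each $z_i$ and equals $|x|^2$ for large $|x|$. It can be taken of class $C^2$ if the $V_i$ are. Choose $\chi$ so that $V^0(z_i+\cdot)=V_i$ on its support. The numbers $\ep_k$ in \eqref{eps} depend only on the given data. Pass to a subsequence such that $\ep_1$ is small and $\ep_{k+1}\le\ep_k^2$. The set
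\[
\mathcal K=\big\{c=(c^k)_{k\ge1}:\ c^k\in\R^I,\ |c^k|\le\ep_k\big\}
\]
is convex, and compact in the product topology. For $c\in\mathcal K$ define
\[
V_c(x)=V^0(x)+\sum_{k\ge1}\sum_{(j,l)\in I}c^k_{jl}\,\ep_k^p\,\omega_{jl}\Big(\frac{x-z_{i_j}}{\ep_k}\Big).
\]
Terms with different $k$ have disjoint supports. Hence, for small $x\ne0$,
\[
|\nabla^n(V_c-V^0)(z_i+x)|\le C|x|^{p+1-n},\qquad n=0,1,2 .
\]
For small $\ep_1$ we have $\frac12V^0\le V_c\le2V^0$, and $V_c$ satisfies \eqref{V}. If the $V_i$ are of class $C^2$, then $p\ge2$, $V_c\in C^2$, and \eqref{old} holds with $s=p$. The bound \eqref{C0} is uniform in $c$. So Lemma \ref{red} applies for all $j$, $k$ and $c$, with uniform constants.

\emph{Step 2: the reduced functions.} Fix $j$ and $k$. On the support of $\chi_{\ep_k}$, the rescaled potential $W$ is the sum of $V_{i_j}$, of
\[
P=\sum_{(j',l)\in I,\ i_{j'}=i_j}c^k_{j'l}\,\omega_{j'l},
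\]
and of the terms with $k'\ne k$. The sum of the latter terms is bounded by $C|x|^p$ and is supported in $\{|x|\le2\ep_k\}\cup\{|x|\ge\ep_k^{-1/2}\}$. By \eqref{Psi} and exponential decay,
\[
R=\Psi-F=\int Pq_\zeta^2+O(\ep_k^2)=O(\ep_k)\quad\text{in }C^{2\kappa_j+2}.
\]
Let $\gamma_{jk}$ be the function given by Lemma \ref{one}. Since $\theta_0-1$ and $\gamma_0-\lambda$ vanish to order $2\kappa_j$, \eqref{gam} and Lemma \ref{dual} give
\begin{equation}\label{jet}
\frac1{l!}(\gamma_{jk}-\lambda)^{(l)}(0)=c^k_{jl}+O(\ep_k^2),\qquad 0\le l\le2\kappa_j-1 .
\end{equation}

\emph{Step 3: a fixed point.} Let $T^k_{jl}(c)$ be the divided difference of $\gamma_{jk}-\lambda$ at the first $l+1$ of the nodes
\[
\ep_k^2,\ \ep_k^2,\ 2\ep_k^2,\ 2\ep_k^2,\ \dots,\ \kappa_j\ep_k^2,\ \kappa_j\ep_k^2 .
\]
It is an average of $(\gamma_{jk}-\lambda)^{(l)}/l!$ over points of size $O(\ep_k^2)$. Since $\gamma_{jk}$ is bounded in $C^{2\kappa_j}$, \eqref{jet} yields
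\[
|T^k(c)-c^k|\le C\ep_k^2\le\ep_k\quad\text{for all $k$ and }c\in\mathcal K,
\]
provided that $\ep_1$ is small.

The map $c\mapsto V_c-V^0$ is continuous from $\mathcal K$ to $L^\infty$. For fixed $k$, the implicit function theorem shows that the critical points in Lemmas \ref{red} and \ref{one} depend smoothly on bounded perturbations of $W$. Hence each $T^k$ is continuous. The map $c\mapsto(c^k-T^k(c))_{k\ge1}$ is thus a continuous map of $\mathcal K$ into itself. By the Schauder--Tychonoff theorem, there is $c\in\mathcal K$ with $T^k(c)=0$ for every $k$. We take $V=V_c$.

\emph{Step 4: counting.} Now $\gamma_{jk}-\lambda$ vanishes to second order at each node. The remainder formula for Hermite interpolation gives
\[
\gamma_{jk}(\tau)-\lambda=\frac{\gamma_{jk}^{(2\kappa_j)}(\tau')}{(2\kappa_j)!}\prod_{l=1}^{\kappa_j}(\tau-l\ep_k^2)^2\ge0
\]
for some $\tau'\in[-\delta_0,\delta_0]$. By Lemma \ref{conc} and \eqref{key}, $\min\mathcal E=\lambda$ for large $k$. The functions $v_\zeta$ corresponding to the nodes therefore give $\sum_j\kappa_j=N$ minimizers.

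These minimizers are distinct. Those with the same $j$ have different values of $G$. Those with different $j$ concentrate at different wells or converge, after rescaling, to different translates of $q$. Finally, every minimizer $u$ has a strict sign, since $|u|$ also solves the Euler--Lagrange equation and Harnack's inequality applies. Ours are close to translates of $q$ after rescaling, so they are positive. Together with Theorem \ref{th2}, this gives $\#\mathcal M(a_k,b_k)=N$ for large $k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th4}}]
\emph{Step 1: the function $H=H_1$.} The polynomial \eqref{poly} can be written as
\[
V=(x_2^2-10x_1^2)^2(x_2^2+5x_1^2)+15x_1^4x_2^2=501x_1^6-\operatorname{Re}(x_1+\mathrm ix_2)^6 .
\]
The first form shows that $V>0$ away from $0$. The second form and the mean value property of harmonic functions give
\[
H(y)=H(0)+V(y)+c_1y_1^4+c_2y_1^2,\qquad c_1,c_2>0 .
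\]
Hence $y\cdot\nabla H>0$ for $y\ne0$, and $0$ is the only critical point. Moreover $H-\lambda=y_2^6+y_1^2h(y)$, where $h$ is a polynomial with $h(0)>0$. So \eqref{nf} holds with $s=y_1\sqrt{h(y)}$, $\tau=y_2$ and $\kappa=N=3$.

We claim that $\gamma''(0)<0$ for large $k$. Suppose that this is known. A minimizer invariant under $x\mapsto-x$ would satisfy $G(v)=G(q_{(\theta,0)})$ for some $\theta$. It would then have $\tau=0$, contrary to \eqref{key}. Thus the reflection acts on $\mathcal M(a_k,b_k)$ without fixed points. The number of minimizers is even, positive and at most $3$, so it equals $2$.

\emph{Step 2: the second order term.} Here $W=V$. By \eqref{Psi}, $R=\Psi-F$ is $O(t)$ in every $C^n(U)$, and
\[
R(\zeta)/t=\int V\chi_\ep q_\zeta\,\phi_\zeta/t+O(t).
\]
Take $\zeta=(1,y)$. Divide the critical point equations of Lemma \ref{red} by $t$, test them with functions in $C_c^\infty$, and let $k\to\infty$. After translation by $y$, every weak $H^1$ limit of $\phi_\zeta/t$ is a critical point of
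\[
\mathcal I_y(\phi)=\langle L\phi,\phi\rangle+2\int V(x+y)q\phi
\]
on $\mathcal T_y=\{\phi\in H^1:\phi\perp q,\ \Delta q,\ \partial_1q(\cdot+y),\ \partial_2q(\cdot+y)\}$. For small $y$ the quadratic part is coercive on $\mathcal T_y$, so this limit is the unique minimum point. Consequently
\[
R(1,y)/t\longrightarrow Z(y):=\min_{\mathcal T_y}\mathcal I_y .
\]
The convergence is pointwise, and hence holds in every $C^n$ near $0$ by the uniform bounds. Since $\gamma_0-\lambda$ and $\theta_0-1$ are $O(\tau^6)$, \eqref{gam} gives
\begin{equation}\label{g2}
\gamma''(0)=t\big(\partial_2^2Z(0)+o(1)\big).
\end{equation}

\emph{Step 3: its sign.} For $f\in L^2$, let $\mathcal Rf\in\mathcal T$ be defined by $\langle L\mathcal Rf,\phi\rangle=\int f\phi$ for all $\phi\in\mathcal T$. By Lemma \ref{basic}(ii), $\mathcal R$ is bounded, symmetric and nonnegative on $L^2$. For small $y$, we can pass between $\mathcal T_y$ and $\mathcal T$ by adding to $\phi$ a function $\xi\cdot\nabla q$ with $|\xi|\le C\|\phi\|_{H^1}$. By (Q3), this changes $\mathcal I_y$ by $-\xi\cdot\nabla H(y)$. Therefore
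\[
Z(y)=-\big\langle V(\cdot+y)q,\ \mathcal R(V(\cdot+y)q)\big\rangle+O(|\nabla H(y)|).
\]
Since $\nabla H(0,\tau)=(0,6\tau^5)$, it follows that
\begin{equation}\label{Z2}
\partial_2^2Z(0)=-2\langle q\,\partial_2V,\mathcal R(q\,\partial_2V)\rangle-2\langle qV,\mathcal R(q\,\partial_2^2V)\rangle
\le-2\langle qV,\mathcal R(q\,\partial_2^2V)\rangle .
\end{equation}

In polar coordinates $(r,\vartheta)$ we have $\partial_2^2V=30r^4\cos4\vartheta$. The $H^1$ functions of the form $\psi(r)\cos4\vartheta$ lie in $\mathcal T$, and $L$ preserves this angular dependence. Hence $\mathcal R(q\,\partial_2^2V)=\psi(r)\cos4\vartheta$ is the unique minimum point of $\langle L\phi,\phi\rangle-2\int\phi\,q\,\partial_2^2V$ among such functions. Replacing $\psi$ by $|\psi|$ does not increase this expression, so $\psi\ge0$. Clearly $\psi\not\equiv0$. The coefficient of $\cos4\vartheta$ in the Fourier expansion of $V=r^6(501\cos^6\vartheta-\cos6\vartheta)$ is $\frac{1503}{16}r^6$. Thus
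\[
\langle qV,\mathcal R(q\,\partial_2^2V)\rangle=\frac{1503\pi}{16}\int_0^\infty r^7q\psi\,dr>0 .
\]
By \eqref{g2} and \eqref{Z2}, $\gamma''(0)<0$ for large $k$, as claimed.
\end{proof}

\end{document}
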